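\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\baselineskip 16pt

\title[Entropy rates and Mahler measure]{Entropy rates and Mahler measure for homogeneous self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(\lambda,\tau)$ be the entropy rate of the iterated function system $\{\lambda x+a_i+b_i\tau\}_{i=1}^m$ with weights $\bp$, where the $a_i,b_i$ are fixed integers. Rapaport and Varj\'u asked whether
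\[h(\lambda,\tau)\leq \min\{H(\bp),\log\lambda^{-1}\}-\eps\]
forces the Mahler measure of $\lambda\in(\eps,1-\eps)$ to be bounded, unless the entropy rate already drops along a curve through $(\lambda,\tau)$. We prove that the answer is affirmative. Moreover, when the Mahler measure is large, a single rational curve accounts for all but an arbitrarily small part of the drop. The main step is to find, for every homogeneous system with entropy rate $h\leq\log\lambda^{-1}-\eps$ and $\lambda\geq\eps$, a set $F\subset\Z$ of bounded cardinality such that
\[H\Big(\sum_{j\in F}\xi_j\lambda^j\Big)\leq (h+\eps)\,\#F,\]
where the $\xi_j$ are the random translations. The bound on $\#F$ depends only on $\eps$ and the number of maps. The method applies to systems with any number of translation parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq2$, $\lambda\in(0,1)$ and $\bt=(t_1,\ldots,t_m)\in\R^m$. Let $\bp=(p_1,\ldots,p_m)$ be a probability vector with positive entries, and let $(\omega_j)_{j\in\Z}$ be independent random elements of $\{1,\ldots,m\}$ with law $\bp$. The \emph{homogeneous self-similar measure} associated with the maps $x\mapsto\lambda x+t_i$ is the law $\mu$ of $\sum_{j\geq0}t_{\omega_j}\lambda^j$. For a finite set $F\subset\Z$, put
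\[A_F:=\sum_{j\in F}t_{\omega_j}\lambda^j.\]
The \emph{entropy rate} of the system is
\[h(\lambda,\bt):=\lim_{n\to\infty}\frac{H(A_{\{0,\ldots,n-1\}})}{n},\]
where $H$ is the Shannon entropy. It is at most $H(\bp)$, with equality exactly when the system has no exact overlaps.

This quantity goes back to Garsia \cite{Garsia63}, who used it to study Bernoulli convolutions (the case $m=2$ with equal weights). Its importance comes from the formula
\begin{equation}\label{eqdim}
\dim\mu=\min\left\{1,\frac{h(\lambda,\bt)}{\log\lambda^{-1}}\right\}.
\end{equation}
For algebraic parameters, \eqref{eqdim} follows from the work of Hochman \cite{Hochman14}. After further progress on the exact overlaps conjecture in \cite{BV19,Varju19T,Rapaport22,RV24}, the formula was obtained for all parameters in the recent preprint \cite{OpenAI26}. It reduces the dimension problem to an arithmetic one, namely to decide for which parameters the entropy rate is small.

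For Bernoulli convolutions, the relevant arithmetic quantity is the Mahler measure. Recall that if $\lambda$ has minimal polynomial $c\prod_k(z-\lambda_k)$ in $\Z[z]$, then
\[M(\lambda):=|c|\prod_k\max\{1,|\lambda_k|\}.\]
We put $M(\lambda)=\infty$ when $\lambda$ is transcendental. It follows from the work of Breuillard and Varj\'u \cite{BV20} that the entropy rate of the Bernoulli convolution tends to its largest possible value as $M(\lambda)\to\infty$. This fact is an essential ingredient in Varj\'u's theorem on transcendental parameters \cite{Varju19T}.

With three or more maps, the Mahler measure alone no longer controls the entropy rate. Rapaport and Varj\'u \cite{RV24} studied the following setting. Fix distinct pairs $(a_i,b_i)\in\Z^2$, $1\leq i\leq m$, and put
\[L:=\max_{i,k}\max\{|a_i-a_k|,|b_i-b_k|\}.\]
For $\tau\in\R$, take $t_i=a_i+b_i\tau$ and write $h(\lambda,\tau)$ for the entropy rate. The basic example is
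\begin{equation}\label{eqthree}
x\mapsto\lambda x,\qquad x\mapsto\lambda x+1,\qquad x\mapsto\lambda x+\tau.
\end{equation}
An exact overlap is now a relation $P(\lambda)=\tau Q(\lambda)$ with $P,Q\in\Z[z]$, and it persists along a whole curve of parameters. Let $\Gamma$ be the family of curves in $(0,1)\times\R$ consisting of the vertical lines, and of the graphs $\tau=R(\lambda)$ where $R$ is a quotient of two power series with integer coefficients of modulus at most $L$. For $\gamma\in\Gamma$, the entropy rate $h(\gamma)$ is defined as above, with $A_{\{0,\ldots,n-1\}}$ regarded as a random function on $\gamma$. Clearly,
\begin{equation}\label{eqtrivial}
h(\lambda,\tau)\leq h(\gamma)\qquad\text{whenever }(\lambda,\tau)\in\gamma.
\end{equation}
Rapaport and Varj\'u asked whether such curves are the only new obstruction; see \cite[Section 1]{RV24} and the survey \cite{VarjuICM}.

\begin{ques}\label{QuesRV}
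Is it true that for every $\eps>0$ there is an $M$ with the following property? If $(\lambda,\tau)\in(\eps,1-\eps)\times\R$ satisfies
\[h(\lambda,\tau)\leq\min\{H(\bp),\log\lambda^{-1}\}-\eps,\]
and every $\gamma\in\Gamma$ through $(\lambda,\tau)$ satisfies
\[h(\gamma)\geq\min\{H(\bp),\log\lambda^{-1}\}-M^{-1},\]
then $M(\lambda)\leq M$.
\end{ques}

They showed that an affirmative answer implies the exact overlaps conjecture for these systems. A weaker entropy bound, derived from \cite{BV20}, allowed them to prove that conjecture for \eqref{eqthree} with equal weights and $\lambda>2^{-2/3}$. The conjecture itself now follows from \eqref{eqdim}. However, \eqref{eqdim} concerns one measure at a time, whereas Question~\ref{QuesRV} asks for an arithmetic bound that is uniform over all parameters.

Our first result settles the question.

\begin{thm}\label{MainThm0}
Question~\ref{QuesRV} has an affirmative answer. The constant $M$ is effectively computable and depends only on $\eps$, $m$ and $L$.
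\end{thm}

We deduce it from the following sharper statement. It involves only graphs of rational functions with few terms, and it determines the entropy rate up to $\eps$.

\begin{thm}\label{thmcurve}
For $0<\eps<1$, there are effectively computable constants $K=K(\eps,m)$ and $M=M(\eps,m,L)$ with the following property. Let $\lambda\in[\eps,1)$ with $M(\lambda)>M$, and let $\tau\in\R$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $h(\lambda,\tau)\geq\min\{H(\bp),\log\lambda^{-1}\}-\eps$.
\item[(ii)] There are $P,Q\in\Z[z]$, each with at most $K$ non-zero coefficients and all coefficients of modulus at most $L$, such that $Q(\lambda)\neq0$ and $\tau=P(\lambda)/Q(\lambda)$, and the graph $\gamma$ of $P/Q$ satisfies
\[h(\gamma)-\eps\leq h(\lambda,\tau)\leq h(\gamma).\]
\end{enumerate}
\end{thm}

For three maps this gives a lower bound valid for all $\tau$. All logarithms in this paper are to base $2$.

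\begin{cor}\label{corthree}
Consider \eqref{eqthree} with equal weights. For $0<\eps<1$ there is an $M$ such that
\[h(\lambda,\tau)\geq\min\left\{\log3-\tfrac23,\ \log\lambda^{-1}\right\}-\eps\]
for all $\tau\in\R$ and all $\lambda\in[\eps,1)$ with $M(\lambda)>M$.
\end{cor}

\begin{rem}
The constant $\log3-\frac23\approx0.918$ is optimal, since $h(\lambda,1)\leq\log3-\frac23$ for every $\lambda$. The constant behind the range $\lambda>2^{-2/3}$ in \cite{RV24} is $\frac23$.
\end{rem}

The restriction to one translation parameter is not needed. In general, a small entropy rate at a parameter of large Mahler measure survives a deformation in which the contraction ratio varies freely.

\begin{thm}\label{thmdeform}
For $0<\eps<1$, there is an effectively computable $M=M(\eps,m)$ with the following property. Suppose that $\lambda\in[\eps,1)$, $M(\lambda)>M$, $\bt\in\R^m$ and $h(\lambda,\bt)\leq\log\lambda^{-1}-\eps$. Then there are $T_1,\ldots,T_m\in\R[z]$ with $T_i(\lambda)=t_i$ such that
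\[h(\lambda,\bt)\leq\lim_{n\to\infty}\frac1nH\Big(\sum_{j=0}^{n-1}T_{\omega_j}(z)z^j\Big)\leq h(\lambda,\bt)+\eps.\]
In particular, for every $s\in(0,1)$ the system $\{sx+T_i(s)\}_{i=1}^m$ has entropy rate at most $h(\lambda,\bt)+\eps$.
\end{thm}

All these results rest on the next theorem, which has no arithmetic hypothesis.

\begin{thm}\label{thmF}
For $0<\eps<1$, there is an effectively computable $K=K(\eps,m)$ with the following property. Suppose that $\lambda\in[\eps,1)$, $\bt\in\R^m$ and $h(\lambda,\bt)\leq\log\lambda^{-1}-\eps$. Then there is a set $F\subset\Z$ with $1\leq\#F\leq K$ such that
\[h(\lambda,\bt)\leq\frac{H(A_F)}{\#F}\leq h(\lambda,\bt)+\eps.\]
\end{thm}

\begin{rem}
Neither the diameter of $F$ nor the degrees in Theorem~\ref{thmcurve} can be bounded. Take \eqref{eqthree} with equal weights, a transcendental $\lambda\in(\frac14,\frac13)$, and $\tau=\lambda^N$. Two of the nine words on $\{0,N\}$ give the same sum, so $h(\lambda,\tau)\leq\log3-\frac19$ by Lemma~\ref{leminf} below. On the other hand, distinct words on $\{0,\ldots,N-1\}$ give distinct sums, and $z^N$ is the only element of $\Q(z)$ whose graph contains $(\lambda,\tau)$.
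\end{rem}

We now outline the proof of Theorem~\ref{thmF}. As in Hochman's work \cite{Hochman14}, the task is to exclude entropy of $A_F$ at scales far from the scales $\lambda^j$, $j\in F$. We attach to each scale $r$ a number $\beta(A_F;r)$, which measures how many atoms of $A_F$ have a neighbour at distance about $r$. Smoothing by a sparse Poisson noise produces a single function $w$ on $\Z$, of bounded total mass, such that
\[\beta(A_F;r)\leq\sum_{j\in F}w(j-s)\qquad\text{for all finite $F$ and }\lambda^{s+1}<r\leq\lambda^s.\]
We have no control over where $w$ is large. But it is large at only boundedly many integers, so $F$ can be chosen almost invariant under translation by all of them. Finally, by taking many independent copies of $A_F$, we show that the scales where $\beta$ is small carry little entropy in total, however many of them there are.

Several of the tools are borrowed. We use the averaged entropy developed by Varj\'u \cite{Varju19A}, whose idea is due to Zhiren Wang. The extraction of two-point measures at a given scale also appears in \cite{Varju19A}. The submodularity of the entropy of sums goes back to Kaimanovich and Vershik \cite{KV83}. The use of influences is in the spirit of sharp threshold arguments in coding theory \cite{KKMPSU17}, and the pigeonholing in Section~\ref{SecF} is familiar from regularity lemmas. Formula \eqref{eqdim} is not used in the proofs.

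Section~\ref{SecPre} contains the entropy lemmas, and Section~\ref{SecSmooth} constructs the function $w$. Theorem~\ref{thmF} is proved in Section~\ref{SecF}. We derive Theorems~\ref{MainThm0} and~\ref{thmcurve} and Corollary~\ref{corthree} in Section~\ref{SecMain}, and Theorem~\ref{thmdeform} in Section~\ref{SecDeform}.

{\bf Notation.} We write $\chi=\log\lambda^{-1}$ and, when the parameters are clear, $h=h(\lambda,\bt)$. Note that $h\leq\log m$. The mutual information of $X$ and $Y$ is $I(X;Y)$. For a polynomial $P$, we denote by $\|P\|_1$ the sum of the moduli of its coefficients. The set of positive integers is $\N$.

\section{Preliminary lemmas}\label{SecPre}

We begin by showing that every finite set of positions gives an upper bound for the entropy rate. The lemma will be applied both in $\R$ and in $\R(z)$.

\begin{lem}\label{leminf}
Let $x$ be a non-zero element of a field, and let $(\xi_j)_{j\in\Z}$ be independent, identically distributed random elements of the field with finitely many values. Put $f(F)=H(\sum_{j\in F}\xi_jx^j)$. Then $f_*=\lim_{n\to\infty}f(\{0,\ldots,n-1\})/n$ exists, and $f(F)\geq f_*\,\#F$ for every finite $F\subset\Z$.
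\end{lem}

\begin{proof}
The function $f$ is invariant under translations of $F$. For $j\notin E$,
\[f(E\cup\{j\})-f(E)=I\Big(\xi_j;\sum_{i\in E\cup\{j\}}\xi_ix^i\Big)\geq0.\]
By the data processing inequality, this increment does not increase when $E$ is enlarged. Hence the numbers
\[\Delta_n=f(\{-n,\ldots,0\})-f(\{-n,\ldots,-1\})\]
decrease to a limit, which equals $f_*$ by telescoping. Now insert the elements of $F$ in increasing order. Each insertion increases $f$ by at least $\Delta_n$ for some $n$, and so by at least $f_*$.
\end{proof}

Let $X$ be a discrete real random variable with law $\nu$ and finite entropy. For $r>0$, define
\[H(X;r):=\int_0^1H(\lfloor X/r+u\rfloor)\,\mathrm{d}u=-\frac1r\int_\R\nu[x,x+r)\log\nu[x,x+r)\,\mathrm{d}x\]
and
\[e(X;r):=H(X;r)-H(X;2r).\]
Let $\psi(u)=-u\log u-(1-u)\log(1-u)$. The second expression for $H(X;r)$ gives
\begin{equation}\label{eqeformula}
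e(X;r)=\frac1{2r}\int_\R\nu[x-r,x+r)\,\psi\!\left(\frac{\nu[x-r,x)}{\nu[x-r,x+r)}\right)\mathrm{d}x,
\end{equation}
where the integrand is $0$ if $\nu[x-r,x+r)=0$. We also put
\[q(X;r):=\frac1{2r}\int_\R\min\{\nu[x-r,x),\nu[x,x+r)\}\,\mathrm{d}x.\]

\begin{lem}\label{lembasic}
The following statements hold.
\begin{enumerate}
\item $e(X;r)$ is non-negative, concave in the law of $X$, and invariant under translations of $X$. Moreover, $e(cX;cr)=e(X;r)$ for $c>0$.
\item If $Y$ is discrete, has finite entropy and is independent of $X$, then $e(X+Y;r)\geq e(X;r)$.
\item $H(X;r')\geq H(X;r)-1$ for $r'\leq r$.
\item $\sum_{k\in\Z}e(X;2^{-k})\leq H(X)$, with equality if $X$ has finitely many values.
\item $2q(X;r)\leq e(X;r)\leq2\sqrt{q(X;r)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eqeformula} and the concavity of $(u,v)\mapsto(u+v)\psi(u/(u+v))$. Part (2) follows from (1), since the law of $X+Y$ is a mixture of translates of $\nu$. Part (3) holds because a half-open interval of length $r'$ meets at most two cells of a grid of mesh $r$.

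The sum in (4) telescopes, and $0\leq H(X;r)\leq H(X)$. If $X$ has finitely many values, then $H(X;r)=H(X)$ for small $r$, and $H(X;r)\to0$ as $r\to\infty$.

For (5), write $u_*=\min\{u,1-u\}$ and use $2u_*\leq\psi(u)\leq2\sqrt{u_*}$ in \eqref{eqeformula}. The upper bound then follows from the Cauchy-Schwarz inequality for the probability measure $(2r)^{-1}\nu[x-r,x+r)\,\mathrm{d}x$.
\end{proof}

The entropy of $A_F$ in any block of consecutive scales is controlled by $h$.

\begin{lem}\label{lemblock}
Let $F\subset\Z$ be finite and let $B$ be a set of $n\geq1$ consecutive integers. Then
\[\sum_{k\in B}e(A_F;2^{-k})\leq h\lceil n/\chi\rceil+1.\]
\end{lem}

\begin{proof}
We may assume that $F\neq\emptyset$. The sum equals $\Sigma:=H(A_F;r)-H(A_F;2^nr)$, where $r=2^{-\max B}$. Put $v=\lceil n/\chi\rceil$ and $r_i=\lambda^{iv}r$, so that $2^nr_i\leq r_{i-1}$.

For $N\in\N$, let $G$ be the smallest interval of integers containing $F+iv$ for all $1\leq i\leq N$. For each such $i$, the variable $A_G$ is the sum of a copy of $\lambda^{iv}A_F$ and an independent variable. By Lemma~\ref{lembasic}(1)--(3),
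\[H(A_G;r_i)\geq H(A_G;2^nr_i)+\Sigma\geq H(A_G;r_{i-1})+\Sigma-1.\]
Thus $H(A_G)\geq N(\Sigma-1)$. Since $\#G/N\to v$, letting $N\to\infty$ gives $hv\geq\Sigma-1$.
\end{proof}

Suppose now that $X$ has finitely many values. Call $U\subset\R$ an \emph{$r$-cover} if, whenever two atoms $y,y'$ of $X$ satisfy $r/2<|y-y'|\leq r$, at least one of them lies in $U$. Define
\[\beta(X;r):=\min\{\Prob(X\in U): U\text{ is an $r$-cover}\}.\]
Note that $\beta(cX;cr)=\beta(X;r)$ for $c>0$. The main result of this section is the following.

\begin{lem}\label{lemquiet}
For every $\eta>0$ there is a $g=g(\eta,m)\in\N$ with the following property. For a finite set $F\subset\Z$, let
\[\mathcal{Q}_F:=\{k\in\Z:\beta(A_F;2^{-i})\leq2^{-g}\text{ for all integers $i$ with }|i-k|\leq g\}.\]
Then
\[\sum_{k\in\mathcal{Q}_F}e(A_F;2^{-k})\leq\eta\,\#F.\]
\end{lem}

Its proof needs two auxiliary lemmas. The first bounds entropy in terms of $\beta$.

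\begin{lem}\label{lemcover}
If $X$ has finitely many values, then for every $k\in\Z$,
\[e(X;2^{-k})\leq2\sum_{i\geq k-1}2^{(k-i)/2}\beta(X;2^{-i})^{1/2}.\]
\end{lem}

\begin{proof}
Put $r=2^{-k}$, and let $U_i$ be a $2^{-i}$-cover of minimal probability. For $x\in\R$, set
\[U(x)=\bigcup_{i\geq k-1}\big(U_i\cap[x-2^{-i},x+2^{-i}]\big).\]
Let $y\in[x-r,x)$ and $y'\in[x,x+r)$ be atoms. Then $2^{-i-1}<y'-y\leq2^{-i}$ for some $i\geq k-1$. Both atoms are within $2^{-i}$ of $x$, and one of them is in $U_i$. So one of them is in $U(x)$.

It follows that $U(x)$ contains all the atoms in at least one of the two intervals. Therefore
\[q(X;r)\leq\frac1{2r}\int_\R\nu(U(x))\,\mathrm{d}x\leq\sum_{i\geq k-1}2^{k-i}\beta(X;2^{-i}).\]
The result follows from Lemma~\ref{lembasic}(5) and the subadditivity of the square root.
\end{proof}

The second shows that the number of scales with $\beta\geq1/n$ grows only logarithmically in $n$.

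\begin{lem}\label{lemcount}
For every finite $F\subset\Z$ and every $n\in\N$,
\[\#\{i\in\Z:\beta(A_F;2^{-i})\geq1/n\}\leq8m\,\#F\,\log(n+1).\]
\end{lem}

\begin{proof}
Let $\nu$ be the law of $A_F$, and let $Y$ be the sum of $n$ independent copies of $A_F$. The value of $Y$ is determined by the number of times each of the $m$ symbols occurs at each position of $F$. Hence
\begin{equation}\label{eqHY}
H(Y)\leq m\,\#F\,\log(n+1).
\end{equation}

Suppose that $\beta(A_F;r)\geq1/n$. Starting from $\nu$, repeat the following step for as long as possible: choose two atoms at a distance in $(r/2,r]$, and subtract the smaller of their masses from both. Each step removes an atom, so the process stops. We obtain
\[\nu=\nu_0+\sum_lc_l\sigma_l,\]
where each $\sigma_l$ is uniform on two points at a distance in $(r/2,r]$, and $\nu_0$ has no two atoms at such a distance. The complement of the support of $\nu_0$ is an $r$-cover of $\nu$-measure at most $\sum_lc_l$. Thus $\sum_lc_l\geq1/n$.

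It follows that $\nu^{*n}-\nu_0^{*n}$ has mass at least $1-(1-1/n)^n\geq\frac12$. It is a positive combination of translates of the measures $\sigma_l$. By \eqref{eqeformula}, a variable that is uniform on two points at distance $d\leq r$ has $e(\,\cdot\,;r)=d/(2r)$, and this exceeds $\frac14$ when $d>r/2$. So $e(Y;r)\geq\frac18$ by Lemma~\ref{lembasic}(1). Summing over the scales $r=2^{-i}$ in question, and using Lemma~\ref{lembasic}(4) and \eqref{eqHY}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemquiet}]
Write $\beta_i=\beta(A_F;2^{-i})$ and
\[\rho(g)=8m\sum_{l\geq g}(l+2)2^{-l/2}.\]
Group the indices $i$ according to $2^{-l-1}<\beta_i\leq2^{-l}$, and apply Lemma~\ref{lemcount} with $n=2^{l+1}$. For every integer $g\geq0$, this gives
\[\sum_{i:\,\beta_i\leq2^{-g}}\beta_i^{1/2}\leq\rho(g)\,\#F.\]
When $g=0$, the sum runs over all $i$.

Now let $g\geq1$. If $k\in\mathcal{Q}_F$ and $i\geq k-1$, then either $\beta_i\leq2^{-g}$ or $i>k+g$. By Lemma~\ref{lemcover},
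\begin{align*}
\sum_{k\in\mathcal{Q}_F}e(A_F;2^{-k})
&\leq2\sum_{i:\,\beta_i\leq2^{-g}}\beta_i^{1/2}\sum_{k\leq i+1}2^{(k-i)/2}+2\sum_{i\in\Z}\beta_i^{1/2}\sum_{k<i-g}2^{(k-i)/2}\\
&\leq\big(10\rho(g)+5\cdot2^{-g/2}\rho(0)\big)\,\#F.
\end{align*}
The last coefficient depends only on $g$ and $m$, and tends to $0$ as $g\to\infty$.
\end{proof}

\section{Smoothing and influence estimates}\label{SecSmooth}

In this section we assume that $0<\eps<1$ and
\begin{equation}\label{eqhyp}
\lambda\in[\eps,1),\qquad h\leq\chi-\eps.
\end{equation}
In particular, $\eps\leq\chi\leq\log\eps^{-1}\leq\eps^{-1}$. Our goal is the following lemma.

\begin{lem}\label{lemweight}
There is a constant $C=C(\eps,m)$ such that, under \eqref{eqhyp}, there exists $w:\Z\to[0,\infty)$ with $\sum_{i\in\Z}w(i)\leq C$ and
\begin{equation}\label{eqweight}
\beta(A_F;r)\leq\sum_{j\in F}w(j-s)
\end{equation}
for every finite $F\subset\Z$, every $s\in\Z$ and every $r\in(\lambda^{s+1},\lambda^s]$.
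\end{lem}

We first show that a lack of entropy at one scale is detected by the derivative of a bounded function.

\begin{lem}\label{lemtest}
Let $X$ be discrete with finite entropy, and suppose that $e(X;1)\leq1-\alpha$. Then there is a $\phi\in C^1(\R)$ such that $|\phi|\leq1$, $|\phi'|\leq2$, $\phi'$ is $4$-Lipschitz, and $\E\phi'(X)\geq2\alpha$.
\end{lem}

\begin{proof}
Let $\nu$ be the law of $X$, and let $\sigma(x)$ be the sign of $\nu[x,x+1)-\nu[x-1,x)$. Define
\[\phi(y)=-\int_{y-1}^{y+1}\sigma(x)(1-|x-y|)\,\mathrm{d}x.\]
Then
\[\phi'(y)=\int_{y-1}^y\sigma(x)\,\mathrm{d}x-\int_y^{y+1}\sigma(x)\,\mathrm{d}x,\]
and the three bounds follow. By Fubini's theorem and Lemma~\ref{lembasic}(5),
\[\E\phi'(X)=\int_\R\big|\nu[x,x+1)-\nu[x-1,x)\big|\,\mathrm{d}x=2-4q(X;1)\geq2\alpha.\qedhere\]
\end{proof}

Next, averaging over a Poisson noise makes a bounded function insensitive to most of the jumps of that noise.

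\begin{lem}\label{lemPoisson}
Let $(v_i)$ be a finite family of real numbers, and let $(N_i)$ be independent Poisson variables with mean $\theta>0$. For a bounded measurable $f:\R\to\R$, put $\widetilde f(y)=\E f(y+\sum_iN_iv_i)$. Then for every $y\in\R$,
\[\sum_i\big|\widetilde f(y+v_i)-\widetilde f(y)\big|^2\leq\theta^{-1}\sup|f|^2.\]
\end{lem}

\begin{proof}
Let $Z=f(y+\sum_iN_iv_i)$. Since $n\,\Prob(N_i=n)=\theta\,\Prob(N_i=n-1)$, we have $\widetilde f(y+v_i)=\theta^{-1}\E(ZN_i)$. Hence
\[\widetilde f(y+v_i)-\widetilde f(y)=\theta^{-1/2}\,\E\left(Z\,\frac{N_i-\theta}{\sqrt\theta}\right).\]
The variables $(N_i-\theta)/\sqrt\theta$ are orthonormal, so the claim is Bessel's inequality.
\end{proof}

We also use the Efron-Stein inequality \cite[Theorem 3.1]{BLM13}. It states that if $Z$ is a square integrable function of finitely many independent variables, and $Z^{(j)}$ is obtained by replacing the $j$-th variable with an independent copy, then
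\[\operatorname{Var}Z\leq\frac12\sum_j\E|Z-Z^{(j)}|^2.\]

\begin{proof}[Proof of Lemma~\ref{lemweight}]
Let $D$ be the set of non-zero differences $t_i-t_{i'}$, so that $\#D\leq m^2$. Choose $\theta=\theta(\eps,m)>0$ so small that a Poisson variable with mean $\theta$ has entropy at most $\eps/(4m^2)$. Put
\[\alpha=\frac{\eps^2}{4},\qquad\kappa=\frac{\eps^2\alpha^2}{128},\qquad C=\frac{10}{\alpha\kappa^2\theta}.\]

\emph{Step 1: choice of a scale.} Let $n$ be large and $I_n=\{0,\ldots,n-1\}$. Take independent Poisson variables $N_{j,d}$ with mean $\theta$, independent of $(\omega_j)$, and set
\[Y=\sum_{j\in I_n}\sum_{d\in D}N_{j,d}\,d\lambda^j.\]
By \eqref{eqhyp}, for large $n$,
\[H(A_{I_n}+Y)\leq H(A_{I_n})+\eps n/4\leq(\chi-\eps/2)n.\]
For large $n$, the interval $[\eps n/10,\chi n-\eps n/10]$ contains at least $(\chi-\eps/4)n$ integers. By Lemma~\ref{lembasic}(4), one of them, say $k=k_n$, satisfies
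\[e(A_{I_n}+Y;2^{-k})\leq\frac{\chi-\eps/2}{\chi-\eps/4}\leq1-\frac{\eps}{4\chi}\leq1-\alpha.\]
Let $s_n$ be the integer determined by
\begin{equation}\label{eqsn}
\lambda\alpha/8<2^k\lambda^{s_n}\leq\alpha/8.
\end{equation}
Since $s_n-k_n/\chi$ is bounded, both $s_n$ and $n-s_n$ tend to infinity with $n$.

\emph{Step 2: a test function with bounded total influence.} Let $\phi$ be the function given by Lemma~\ref{lemtest} for $X=2^k(A_{I_n}+Y)$. Put
\[W=2^kA_{I_n},\qquad\Phi(y)=\E\phi(y+2^kY),\qquad\Psi=(\Phi,\Phi'):\R\to\R^2.\]
Then $|\Phi'|\leq2$, $\Phi'$ is $4$-Lipschitz, and
\begin{equation}\label{eqderiv}
\E\Phi'(W)\geq2\alpha.
\end{equation}
For $j\in I_n$, define
\[u_n(j)=\E\sum_{d\in D}\big|\Psi(W+2^kd\lambda^j)-\Psi(W)\big|^2,\]
where $|\cdot|$ is the Euclidean norm. Lemma~\ref{lemPoisson}, applied to $\phi$ and to $\phi'$, gives
\begin{equation}\label{eqtotal}
\sum_{j\in I_n}u_n(j)\leq5/\theta.
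\end{equation}

\emph{Step 3: the estimate at the chosen scale.} We claim that for every $F\subset I_n$ and every $r\in(\lambda^{s_n+1},\lambda^{s_n}]$,
\begin{equation}\label{eqonescale}
\beta(A_F;r)\leq\frac{2}{\alpha\kappa^2}\sum_{j\in F}u_n(j).
\end{equation}
Write $W=W_0+2^kA_F$, where $W_0=2^kA_{I_n\setminus F}$ is independent of $A_F$. For $y\in\R$, put
\[G(y)=(G_1(y),G_2(y))=\E\Psi(y+2^kA_F),\qquad V(y)=\E\big|\Psi(y+2^kA_F)-G(y)\big|^2.\]
Resampling $\omega_j$ changes $W$ by $2^kd\lambda^j$ for some $d\in D\cup\{0\}$. Applying the Efron-Stein inequality to each coordinate of $\Psi$, conditionally on $W_0$, we get
\[\E V(W_0)\leq\sum_{j\in F}u_n(j).\]
By \eqref{eqderiv}, $\E G_2(W_0)\geq2\alpha$. As $G_2\leq2$, the event $G_2(W_0)\geq\alpha$ has probability at least $\alpha/2$. Hence there is a $y$ with
\[G_2(y)\geq\alpha,\qquad V(y)\leq\frac2\alpha\sum_{j\in F}u_n(j).\]
Let
\[U=\{x\in\R:|\Psi(y+2^kx)-G(y)|>\kappa\}.\]
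By Chebyshev's inequality, $\Prob(A_F\in U)$ is at most the right-hand side of \eqref{eqonescale}. It remains to check that $U$ is an $r$-cover.

Suppose that $x,x'\notin U$ and $r/2<x'-x\leq r$. By \eqref{eqsn} and $\lambda\geq\eps$, the number $v=2^k(x'-x)$ satisfies
\[\eps^2\alpha/16<v\leq\alpha/8.\]
Since $x\notin U$, we have $\Phi'(y+2^kx)\geq\alpha-\kappa\geq\alpha/2$. The Lipschitz bound for $\Phi'$ now gives
\[\Phi(y+2^kx')-\Phi(y+2^kx)\geq\frac{\alpha v}{2}-2v^2\geq\frac{\alpha v}{4}>\frac{\eps^2\alpha^2}{64}=2\kappa.\]
This is impossible, because both values of $\Phi$ are within $\kappa$ of $G_1(y)$. So \eqref{eqonescale} holds.

\emph{Step 4: passage to all scales.} Define
\[w_n(i)=\frac{2}{\alpha\kappa^2}\,u_n(s_n+i)\quad\text{if }s_n+i\in I_n,\]
and $w_n(i)=0$ otherwise. By \eqref{eqtotal}, $\sum_iw_n(i)\leq C$. Along a subsequence, $w_n$ converges pointwise to a function $w$, and $\sum_iw(i)\leq C$ by Fatou's lemma.

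Fix $F$, $s$ and $r$ as in the statement. For large $n$, the set $F_n=F+s_n-s$ is contained in $I_n$, and $A_{F_n}$ has the law of $\lambda^{s_n-s}A_F$. By \eqref{eqonescale},
\[\beta(A_F;r)=\beta(A_{F_n};\lambda^{s_n-s}r)\leq\sum_{j\in F}w_n(j-s).\]
Taking the limit along the subsequence proves \eqref{eqweight}.
\end{proof}

\section{Proof of Theorem~\ref{thmF}}\label{SecF}

We need almost invariant sets whose size depends only on the number of translations involved.

\begin{lem}\label{lemFolner}
For $\eta>0$ and $v\geq1$, there is a $K_0(\eta,v)\in\N$ with the following property. For every $S\subset\Z$ with $0\in S$ and $\#S\leq v$, there is an $F\subset\Z$ such that
\[1\leq\#F\leq K_0(\eta,v)\quad\text{and}\quad\#(F+S)\leq(1+\eta)\,\#F.\]
\end{lem}

\begin{proof}
Let $S_0=\{0\}$ and $S_{n+1}=S_n+S$, so that $\#S_n\leq(n+1)^v$. Choose $n_0$ with $(1+\eta)^{n_0}>(n_0+1)^v$. Then $\#S_{n+1}\leq(1+\eta)\,\#S_n$ for some $n<n_0$, and we take $F=S_n$.
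\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
The lower bound holds for every non-empty $F$, by Lemma~\ref{leminf}. For the upper bound, put
\[\eta=\frac{\eps}{\log m+3}.\]
Let $g=g(\eta,m)$ be as in Lemma~\ref{lemquiet}, put $\delta=2^{-g}$, and let $\ell$ be the least integer with
\begin{equation}\label{eqell}
\ell\geq\max\left\{\frac{\log m+2}{\eta},\ \frac g\eps+1\right\}.
\end{equation}
Let $w$ and $C$ be as in Lemma~\ref{lemweight}.

We first choose $F$. Starting from $\zeta_0=1$, define
\[K_l'=K_0\big(\eta,(C/\zeta_l+1)(4\ell+1)\big),\qquad\zeta_{l+1}=\min\left\{\frac{\zeta_l}{2},\frac{\delta}{2K_l'}\right\}.\]
These numbers depend only on $l$, $\eps$ and $m$. The sets $\{i:\zeta_{l+1}<w(i)\leq\zeta_l\}$ are pairwise disjoint. So there is an $l$ with $0\leq l\leq2C/\delta$ such that
\begin{equation}\label{eqmiddle}
\sum_{i:\,\zeta_{l+1}<w(i)\leq\zeta_l}w(i)\leq\delta/2.
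\end{equation}
Let $J=\{i:w(i)>\zeta_l\}$, so that $\#J\leq C/\zeta_l$, and put
\[S=\big(\{0\}\cup(-J)\big)+\{-2\ell,\ldots,2\ell\}.\]
By Lemma~\ref{lemFolner}, there is a non-empty $F$ with
\begin{equation}\label{eqFolner}
\#F\leq K_l',\qquad\#(F+S)\leq(1+\eta)\,\#F.
\end{equation}
In particular, $\#F\leq K:=\max_{0\leq l\leq2C/\delta}K_l'$, and $K$ is effectively computable from $\eps$ and $m$.

If $s\notin F-J$, then $j-s\notin J$ for all $j\in F$. By \eqref{eqmiddle},
\[\sum_{j\in F}w(j-s)\leq\delta/2+\zeta_{l+1}\,\#F\leq\delta.\]
Since $2^{-i}\in(\lambda^{s+1},\lambda^s]$ for $s=\lfloor i/\chi\rfloor$, Lemma~\ref{lemweight} yields
\begin{equation}\label{eqactive}
\beta(A_F;2^{-i})>\delta\quad\Longrightarrow\quad\lfloor i/\chi\rfloor\in F-J.
\end{equation}

We now estimate $H(A_F)$. Partition $\Z$ into the blocks
\[B_n=\{k\in\Z:n\ell\leq k/\chi<(n+1)\ell\},\qquad n\in\Z.\]
Each block consists of at most $\ell\chi+1$ consecutive integers. By Lemma~\ref{lemblock}, the bound $h\leq\min\{\chi,\log m\}$, and \eqref{eqell},
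\begin{equation}\label{eqblock}
\sum_{k\in B_n}e(A_F;2^{-k})\leq h\left(\ell+\frac1\chi+1\right)+1\leq(h+\eta)\ell.
\end{equation}

Let $\mathcal{N}$ be the set of $n$ for which $B_n\not\subset\mathcal{Q}_F$. If $n\in\mathcal{N}$, there are $k\in B_n$ and $i\in\Z$ with $|i-k|\leq g$ and $\beta(A_F;2^{-i})>\delta$. By \eqref{eqactive}, the integer $s=\lfloor i/\chi\rfloor$ lies in $F-J$. Moreover,
\[|k/\chi-s|\leq g/\chi+1\leq\ell.\]
Thus each of the $\ell$ integers $n\ell,\ldots,(n+1)\ell-1$ is within $2\ell$ of $s$, and so belongs to $F+S$. By \eqref{eqFolner},
\[\ell\,\#\mathcal{N}\leq(1+\eta)\,\#F.\]
Combining this with Lemma~\ref{lembasic}(4), Lemma~\ref{lemquiet} and \eqref{eqblock}, we obtain
\begin{align*}
H(A_F)&\leq\sum_{k\in\mathcal{Q}_F}e(A_F;2^{-k})+\sum_{n\in\mathcal{N}}\sum_{k\in B_n}e(A_F;2^{-k})\\
&\leq\big(\eta+(1+\eta)(h+\eta)\big)\,\#F\\
&\leq\big(h+\eta(\log m+3)\big)\,\#F=(h+\eps)\,\#F.\qedhere
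\end{align*}
\end{proof}

\section{Proofs of Theorems~\ref{MainThm0} and~\ref{thmcurve}}\label{SecMain}

The Mahler measure enters only through the following standard fact, in which the degree plays no role.

\begin{lem}\label{lemMahler}
If $P\in\Z[z]$, $P(\lambda)=0$ and $\|P\|_1<M(\lambda)$, then $P=0$.
\end{lem}

\begin{proof}
Suppose that $P\neq0$. Then $\lambda$ is algebraic, and its minimal polynomial divides $P$ in $\Z[z]$. The Mahler measure of polynomials is multiplicative, and is at least $1$ on non-zero integer polynomials. Hence $M(\lambda)$ is at most the Mahler measure of $P$. By Jensen's formula, the latter is the geometric mean of $|P|$ on the unit circle, which is at most $\|P\|_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcurve}]
Let $K$ be as in Theorem~\ref{thmF}, and put $M=2L^2K^2$. If $h(\lambda,\tau)>\chi-\eps$, then (i) holds. Otherwise, Theorem~\ref{thmF} provides a set $F$ with $1\leq\#F\leq K$ and
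\begin{equation}\label{eqHF}
H(A_F)\leq(h(\lambda,\tau)+\eps)\,\#F.
\end{equation}
After a translation, we may assume that the elements of $F$ are non-negative.

For two words $u,v\in\{1,\ldots,m\}^F$, put
\[P_{u,v}=\sum_{j\in F}(a_{v_j}-a_{u_j})z^j,\qquad Q_{u,v}=\sum_{j\in F}(b_{u_j}-b_{v_j})z^j.\]
These polynomials have at most $K$ non-zero coefficients, each of modulus at most $L$. Since the pairs $(a_i,b_i)$ are distinct, they are both zero only if $u=v$. Write $u\sim v$ if the two words give the same value of $A_F$, that is, if
\[P_{u,v}(\lambda)=\tau\,Q_{u,v}(\lambda).\]
If $u\sim v$ only for $u=v$, then $H(A_F)=H(\bp)\,\#F$, and (i) follows from \eqref{eqHF}.

Otherwise, fix distinct words $u_0\sim v_0$, and put $P=P_{u_0,v_0}$ and $Q=Q_{u_0,v_0}$. If $Q(\lambda)=0$, then also $P(\lambda)=0$, and Lemma~\ref{lemMahler} gives $P=Q=0$, which is impossible. So $Q(\lambda)\neq0$, and the graph $\gamma\in\Gamma$ of $R=P/Q$ passes through $(\lambda,\tau)$.

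Let $u\sim v$ be arbitrary. The integer polynomial $P_{u,v}Q-PQ_{u,v}$ vanishes at $\lambda$, and
\[\|P_{u,v}Q-PQ_{u,v}\|_1\leq2L^2K^2<M(\lambda).\]
By Lemma~\ref{lemMahler}, it is the zero polynomial. This means that
\[\sum_{j\in F}(a_{u_j}+b_{u_j}R)z^j=\sum_{j\in F}(a_{v_j}+b_{v_j}R)z^j\quad\text{in }\Q(z).\]
Consequently, the random rational function $\sum_{j\in F}(a_{\omega_j}+b_{\omega_j}R)z^j$ is determined by $A_F$.

Two words define the same function on $\gamma$ exactly when they define the same element of $\Q(z)$. Therefore Lemma~\ref{leminf}, with $x=z$ and $\xi_j=a_{\omega_j}+b_{\omega_j}R$, gives
\[h(\gamma)\leq\frac{1}{\#F}H\Big(\sum_{j\in F}(a_{\omega_j}+b_{\omega_j}R)z^j\Big)\leq\frac{H(A_F)}{\#F}\leq h(\lambda,\tau)+\eps.\]
Together with \eqref{eqtrivial}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm0}]
We may assume that $\eps<\frac12$. Let $M$ be the larger of $2/\eps$ and the constant $M(\eps/3,m,L)$ of Theorem~\ref{thmcurve}. Suppose that $(\lambda,\tau)$ satisfies the hypotheses of Question~\ref{QuesRV}, and that $M(\lambda)>M$.

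Apply Theorem~\ref{thmcurve} with $\eps/3$. Alternative (i) is excluded by the assumed bound on $h(\lambda,\tau)$. So some $\gamma\in\Gamma$ through $(\lambda,\tau)$ satisfies
\[h(\gamma)\leq h(\lambda,\tau)+\frac\eps3\leq\min\{H(\bp),\chi\}-\frac{2\eps}{3}<\min\{H(\bp),\chi\}-M^{-1}.\]
This contradicts the hypothesis on curves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corthree}]
By Theorem~\ref{thmcurve}, it is enough to show that $h(\gamma)\geq\log3-\frac23$ for the graph $\gamma$ of any rational function $P/Q$. Cancelling a power of $z$, we may assume that $P(0)$ and $Q(0)$ are not both zero. Multiplication by $Q$ does not change entropies. So $h(\gamma)$ is the entropy rate of $\sum_{j=0}^{n-1}\xi_jz^j$, where $\xi_j$ equals $0$, $Q$ or $P$ according as $\omega_j=1$, $2$ or $3$.

For $j<n$, the coefficient $c_j$ of $z^j$ in this sum is $\xi_j(0)$ plus a function of $\omega_0,\ldots,\omega_{j-1}$. Hence
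\[H(c_j\mid c_0,\ldots,c_{j-1})\geq H(c_j\mid\omega_0,\ldots,\omega_{j-1})=H(\xi_j(0))\geq\psi(1/3)=\log3-\tfrac23.\]
The chain rule completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thmdeform}}\label{SecDeform}

With more translation parameters, the $2\times2$ determinants of the previous section are replaced by larger minors.

\begin{proof}[Proof of Theorem~\ref{thmdeform}]
Let $K$ and $F$ be given by Theorem~\ref{thmF}, with $F$ translated so that its elements are non-negative. Put $M=m!\,K^m$. For each pair of words $u,v\in\{1,\ldots,m\}^F$ giving the same value of $A_F$, form the row vector whose $i$-th entry is
\[\sum_{j\in F:\,u_j=i}z^j-\sum_{j\in F:\,v_j=i}z^j,\qquad1\leq i\leq m.\]
Let $\mathcal{R}(z)$ be the matrix with these rows. Then $\mathcal{R}(\lambda)\bt=0$.

Every entry of $\mathcal{R}(z)$ has $\|\cdot\|_1$-norm at most $K$, so every minor has $\|\cdot\|_1$-norm at most $M$. By Lemma~\ref{lemMahler}, a minor that vanishes at $\lambda$ vanishes identically. Thus the rank $r$ of $\mathcal{R}(z)$ over $\Q(z)$ equals the rank of $\mathcal{R}(\lambda)$.

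Choose an $r\times r$ minor $\Delta(z)$ with $\Delta(\lambda)\neq0$, taking $\Delta=1$ if $r=0$. After relabelling the maps, it uses the first $r$ columns. Set
\[T_i(z)=t_i\,\frac{\Delta(z)}{\Delta(\lambda)}\qquad(r<i\leq m),\]
and determine $T_1,\ldots,T_r$ by requiring that the $r$ chosen rows annihilate $\mathbf{T}=(T_1,\ldots,T_m)$. By Cramer's rule, all the $T_i$ lie in $\R[z]$. The remaining rows are $\Q(z)$-linear combinations of the chosen ones, so $\mathcal{R}(z)\mathbf{T}(z)=0$. The vectors $\mathbf{T}(\lambda)$ and $\bt$ lie in the kernel of $\mathcal{R}(\lambda)$ and agree in their last $m-r$ coordinates. As $\Delta(\lambda)\neq0$, they are equal.

The identity $\mathcal{R}(z)\mathbf{T}(z)=0$ says that $\sum_{j\in F}T_{\omega_j}(z)z^j$ is determined by $A_F$. By Lemma~\ref{leminf} in the field $\R(z)$,
\[\lim_{n\to\infty}\frac1nH\Big(\sum_{j=0}^{n-1}T_{\omega_j}(z)z^j\Big)\leq\frac{H(A_F)}{\#F}\leq h(\lambda,\bt)+\eps.\]
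Evaluating a random polynomial at a point does not increase its entropy. Evaluation at $z=\lambda$ gives the lower bound in the theorem, and evaluation at $z=s$ gives the last assertion.
\end{proof}

\end{document}
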